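\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wM}{\widetilde{\mathcal{M}}}
\newcommand{\wg}{\widetilde{\gamma}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liez}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
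\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Canonical filtrations and fixed points]{Canonical filtrations and fixed points\\ in moduli spaces of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected real reductive Lie group, and $\Gamma$ a finite group of holomorphic or antiholomorphic automorphisms of a compact Riemann surface. Garc\'ia-Prada and Wilkin described the fixed points of $\Gamma$ in the moduli space of $G$-Higgs bundles by means of twisted equivariant structures. Their proof rests on two Hitchin--Kobayashi correspondences, one ordinary and one twisted equivariant. We give a short algebraic proof which uses neither. By Riemann--Roch and Serre duality, the failure of a parabolic reduction to split is measured by the weights of three spaces of sections. These weights are convex. Hence, among the suitably normalized reductions which violate polystability, there is a unique shortest one, and it is preserved by every symmetry of the Higgs bundle.
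\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface, $\Gamma$ a finite group of automorphisms of $X$, each holomorphic or antiholomorphic, and $G$ a connected real reductive Lie group with maximal compact subgroup $H$. Pull-back, combined with a conjugation $\tau$ of $H^\C$ in the antiholomorphic case, gives an action of $\Gamma$ on the moduli space $\cM(X,G)$ of polystable $G$-Higgs bundles. By Kerckhoff's theorem \cite{kerckhoff} and non-abelian Hodge theory, this is how a finite subgroup of the mapping class group acts on the character variety of a semisimple group. The main result of Garc\'ia-Prada and Wilkin \cite[Theorem 4.5]{GW} describes the fixed points. They consider Higgs bundles to which $\Gamma$ lifts up to a central $2$-cocycle, and show that the polystable objects of this kind give fixed points, that only the class of the cocycle matters, and that every stable and simple fixed point arises in this way. In this paper we give an elementary proof of their theorem (Theorem \ref{main}).

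The difficulty lies in one step. Polystability of a twisted equivariant Higgs bundle is tested only on $\Gamma$-invariant parabolic reductions, and one has to show that the underlying Higgs bundle is polystable. Without this there is no map to $\cM(X,G)$. In \cite{GW} the step is analytic. A twisted equivariant Hitchin--Kobayashi correspondence \cite[Theorem 4.3]{GW}, for whose proof the reader is referred to the methods of \cite{BGH,BCG}, provides a solution of the Hitchin equations. The ordinary correspondence \cite{GGM} then gives polystability.

We argue directly with reductions. Polystability can fail in two ways: a reduction $\xi$ may have negative degree, or it may have degree zero and not split. The second condition is not numerical as it stands. We make it so by writing down a convex function $\Phi$ such that
$$
\Phi(\xi)\leq \deg\xi,\quad\text{with equality if and only if $\xi$ splits}
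$$
(Proposition \ref{criterion}). Up to scale, both kinds of failure are then described by the convex conditions $\deg\xi\leq 0$ and $\Phi(\xi)\leq -1$. These have a unique solution of least norm, which is therefore $\Gamma$-invariant (Theorem \ref{canonical}). Apart from Riemann--Roch and Serre duality, the only inputs are the Bruhat decomposition and the existence of rational sections of principal bundles on a curve.

The argument covers every connected real reductive $G$, and removes the assumption in \cite{GW} that the cocycle takes values in $H$. One point of the original statement needs care. Coboundaries have to be taken in the kernel of the isotropy representation. This is implicit in the proof in \cite{GW}, and Remark \ref{coboundaries} shows that the assertion is false otherwise. We regard moduli spaces as sets of isomorphism classes, which is all that the theorem involves. We do not reprove the equivariant Hitchin--Kobayashi correspondence, which is still needed to pass to representations of the orbifold fundamental group.

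The closest earlier argument is that of Biswas, Garc\'ia-Prada and Hurtubise \cite{BGH}, for a complex group and one antiholomorphic involution. They use the Harder--Narasimhan and socle filtrations of the adjoint bundle (see also \cite{BW}). That route needs the theorems that semistability and polystability pass to tensor products and to the adjoint bundle \cite{AB}, and it treats the two kinds of failure separately. The fixed-point theorem is extended to further group actions, for complex $G$, in \cite{BBG}.

The method of placing two reductions in one torus and minimizing a norm is Kempf's \cite{kempf}. It was used over the function field of a curve by Ramanan and Ramanathan \cite{RR}, and it gives Harder--Narasimhan filtrations in \cite{BT,cornut,GSZ}. Reading off a degree from the sections of an ample twist is familiar from GIT, as in \cite{GSZ}. Canonical filtrations of strictly semistable objects are constructed in \cite{ibanez} for stacks with a good moduli space. The cocycle manipulations in Section \ref{fixed} are those of \cite{GW}. What is new here, as far as we know, is the function $\Phi$ and the resulting reduction of polystability to a single minimization.

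\section{Higgs bundles and twisted equivariant structures}

Throughout, $X$ is a compact Riemann surface with canonical bundle $K$, and $G$ is a connected real reductive Lie group. We fix a maximal compact subgroup $H$ and a Cartan decomposition $\lieg=\lieh\oplus\liem$. We also fix an invariant symmetric form $B$ on $\lieg$ which makes this decomposition orthogonal, and is negative on $\lieh$ and positive on $\liem$. We write $\iota$ for the isotropy representation of $H^\C$ on $\liem^\C$, $Z$ for the centre of $H^\C$, and $\liez'$ for the intersection of $\lieh$ with the centre of $\lieg$.

\subsection{Filtrations and polystability}

A {\bf $G$-Higgs bundle} is a pair $(E,\varphi)$, where $E$ is a holomorphic principal $H^\C$-bundle and $\varphi\in H^0(E(\liem^\C)\otimes K)$.

An element $s\in i\lieh$ has real eigenvalues in every representation $W$ of $H^\C$. Let $P_s$ be the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\ad s$ with eigenvalue $\leq 0$. The negative eigenspaces span its nilradical $\lieu_s$, and the centralizer $L_s$ of $s$ is a Levi subgroup.

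A {\bf filtration} of $E$ is a pair $\xi=(E_s,s)$, where $s\in i\lieh$ and $E_s\subset E$ is a holomorphic reduction to $P_s$. We identify $(E_s,s)$ with $(E_sh,\Ad(h^{-1})s)$ for $h\in H$. For $a\in\R$, the sums of the eigenspaces of $s$ in $W$ with eigenvalue $\leq a$ and $<a$ are $P_s$-invariant, so they define subbundles $E(W)_a$ and $E(W)_{<a}$ of $E(W)$. We put
$$
d_\xi(W)=\sum_a a\,\deg\bigl(E(W)_a/E(W)_{<a}\bigr).
$$
The {\bf degree} of $\xi$ is $\deg\xi=\frac{i}{2\pi}\int_X B(s,F)$, where $F$ is the curvature of a connection on a smooth reduction of $E_s$ to $H\cap L_s$.

We call $\xi$ {\bf compatible} if $\varphi\in H^0(E(\liem^\C)_0\otimes K)$. A compatible filtration {\bf splits} if $E_s$ has a holomorphic reduction to $L_s$ with respect to which $\varphi$ takes values in the kernel of $\ad s$. The definitions of \cite{GGM,GW} can be phrased as follows.

\begin{definition}\label{stability}
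An {\bf obstruction} is a compatible filtration which either has negative degree, or has degree zero and does not split. A $G$-Higgs bundle $(E,\varphi)$ is {\bf polystable} if it has no obstruction. It is {\bf stable} if, in addition, $\deg\xi>0$ for all compatible $\xi$ with $s\notin i\liez'$. It is {\bf simple} if $\Aut(E,\varphi)=Z\cap\ker\iota$.
\end{definition}

The set of isomorphism classes of polystable $G$-Higgs bundles is denoted by $\cM(X,G)$, and the subset of stable and simple ones by $\cM_*(X,G)$.

\subsection{Twisted equivariant structures}

Let $\Gamma$ be a finite group of holomorphic or antiholomorphic automorphisms of $X$. Let $\tau$ be a conjugation of $H^\C$ preserving $H$. We also write $\tau$ for its differential, and for a fixed conjugation of $\liem^\C$ such that $\tau(\iota(g)v)=\iota(\tau(g))\tau(v)$. Put $\tau^\gamma=\Id$ for holomorphic $\gamma$, and $\tau^\gamma=\tau$ for antiholomorphic $\gamma$.

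A {\bf lift} of $\gamma\in\Gamma$ is a map $\wg:E\to E$ covering $\gamma$, holomorphic or antiholomorphic as $\gamma$ is, with $\wg(eg)=\wg(e)\tau^\gamma(g)$. It acts on $E(\lieh^\C)$, $E(\liem^\C)$ and the adjoint group bundle $\Ad(E)$ by $[e,v]\mapsto[\wg(e),\tau^\gamma(v)]$. Since $\gamma$ acts on $K$, a lift also acts on Higgs fields, and we call it a {\bf symmetry} if it fixes $\varphi$. A symmetry covering $\gamma$ is the same thing as an isomorphism of $(E,\varphi)$ with
$$
\gamma\cdot(E,\varphi)=(\gamma^*\tau^\gamma(E),\gamma^*\tau^\gamma(\varphi)).
$$
Thus $\cM(X,G)^\Gamma$ consists of the polystable Higgs bundles which have a symmetry covering each $\gamma\in\Gamma$.

Let $Z'\subset Z$ be a $\tau$-invariant subgroup, on which $\gamma$ acts by $\tau^\gamma$, and let $c\in Z^2_\tau(\Gamma,Z')$ be a normalized $2$-cocycle. A {\bf $(\Gamma,\tau,c)$-equivariant structure} on $(E,\varphi)$ is a choice of symmetries $\wg$ with $\widetilde{1}=\Id$ and
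\begin{equation}\label{twisted}
\widetilde{\gamma\gamma'}=c(\gamma,\gamma')\,\wg\,\wg'.
\end{equation}
Let $\Gamma_x$ be the group of holomorphic elements of $\Gamma$ fixing $x\in X$. For $e\in E_x$, the rule $\wg(e)=e\sigma_x(\gamma)$ defines a map $\sigma_x:\Gamma_x\to H^\C$, which is independent of $e$ up to conjugation. The conjugacy classes of these maps, at the points where $\Gamma_x\neq\{1\}$, form the {\bf isotropy data} $\sigma$.

Following \cite[Section 4.1]{GW}, we call $(E_s,s)$ {\bf invariant} if every $\wg$ preserves $\Ad(E_s)\subset\Ad(E)$. We call $(E,\varphi)$ {\bf equivariantly polystable} if it has no invariant obstruction. (One may also require the splittings of invariant filtrations to be invariant. The proofs below are valid under either convention.) We write $\wM(X,G,\Gamma,\tau,c,\sigma)$ for the set of isomorphism classes of $G$-Higgs bundles which admit an equivariantly polystable $(\Gamma,\tau,c)$-equivariant structure with isotropy data $\sigma$.

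\subsection{Normalization of the degree}\label{normalization}

Decompose $\lieg$ into its centre and its simple ideals $\lieg_j$, and write $s=s_0+\sum_j s_j$ accordingly, with $s_0\in i\liez'$. On $\lieg_j$ the form $B$ is $\mu_j$ times the Killing form, for some $\mu_j>0$. So the Chern--Weil formula gives
$$
\deg\xi=\delta(s_0)+\sum_j\mu_j\,d_\xi(\lieg_j^\C),
$$
where the linear form $\delta$ on $i\liez'$ depends only on $E$.

The filtrations $(E,\pm s_0)$ are compatible and invariant, so either kind of polystability forces $\delta=0$. Adding an element of $i\liez'$ to $s$ then changes nothing. (For this reason it does not matter that \cite{GW} tests splitting and stability only on a complement of $i\liez'$.) Next, replacing each $s_j$ by $\mu_js_j$ does not affect $P_s$, $L_s$, compatibility, splitting or invariance. Hence none of our stability notions depends on the $\mu_j$, and we take $\mu_j=1$. When $\delta=0$ we then have
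\begin{equation}\label{degree}
\deg\xi=d_\xi(\lieh^\C)+d_\xi(\liem^\C).
\end{equation}

\section{A numerical criterion for splitting}

In this section and the next, $(E,\varphi)$ is a $G$-Higgs bundle with $\delta=0$, and $W$ stands for either $\lieh^\C$ or $\liem^\C$.

\subsection{Weights of spaces of sections}

Let $M$ be a line bundle and $N\subset H^0(E(W)\otimes M)$ a complex subspace. A filtration $\xi$ defines subspaces $N_a=N\cap H^0(E(W)_a\otimes M)$, and similarly $N_{<a}$. The {\bf weight} of $N$ is
$$
w_\xi(N)=\sum_a a\,\dim (N_a/N_{<a}).
$$
Since $W$ carries the invariant form $B$, the bundle $E(W)$ has degree zero and $s$ has trace zero on $W$. Let $R$ exceed the absolute values of the eigenvalues of $s$ on $\lieg^\C$. Summation by parts gives
\begin{equation}\label{parts}
w_\xi(N)=R\dim N-\int_{-R}^R\dim N_a\,da,\qquad
d_\xi(W)=-\int_{-R}^R\deg E(W)_a\,da,
\end{equation}
and $\int_{-R}^R\rk E(W)_a\,da=R\dim W$. By Riemann--Roch, therefore,
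\begin{equation}\label{euler}
d_\xi(W)=R\,\chi(E(W)\otimes M)-\int_{-R}^R\chi(E(W)_a\otimes M)\,da.
\end{equation}

\subsection{The criterion}

Write $A=E(\lieh^\C)$ and $V=E(\liem^\C)\otimes K$, and consider the linear map
$$
\partial:H^0(A)\to H^0(V),\qquad u\mapsto[u,\varphi].
$$
The three spaces
$$
N^0=\ker\partial,\qquad N^1=\im\partial,\qquad N^2=H^0(A\otimes K)
$$
depend only on $(E,\varphi)$. For a filtration $\xi$ we define
\begin{equation}\label{Phi}
\Phi(\xi)=d_\xi(\liem^\C)+w_\xi(N^0)+w_\xi(N^1)+w_\xi(N^2).
\end{equation}

\begin{proposition}\label{criterion}
For every compatible filtration $\xi$ one has $\Phi(\xi)\leq\deg\xi$. Equality holds if and only if $\xi$ splits.
\end{proposition}

\begin{proof}
By compatibility, $\partial H^0(A_a)\subset N^1_a$. Consider the non-negative step functions
$$
p(a)=\dim\ker\bigl(H^1(A_a)\to H^1(A)\bigr),\qquad
q(a)=\dim\bigl(N^1_a/\partial H^0(A_a)\bigr).
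$$
The annihilator of $A_a$ under $B$ is $A_{<-a}$. So the Serre dual of $H^1(A_a)\to H^1(A)$ is a map from $N^2$ with kernel $N^2_{<-a}$. Hence
\begin{align*}
p(a)&=h^1(A_a)-\dim N^2+\dim N^2_{<-a},\\
q(a)&=\dim N^1_a-h^0(A_a)+\dim N^0_a.
\end{align*}
Add these and integrate over $[-R,R]$, using \eqref{parts} and \eqref{euler}. The coefficient of $R$ in the result is
$$
\dim N^0+\dim N^1-\dim N^2-\chi(A)=h^0(A)-h^1(A)-\chi(A)=0.
$$
What remains is
$$
\int_{-R}^R(p+q)\,da=d_\xi(\lieh^\C)-\sum_{j=0}^2w_\xi(N^j)=\deg\xi-\Phi(\xi).
$$
This proves the inequality.

If $\xi$ splits, the eigenvalues of $s$ grade the holomorphic bundles $A$ and $V$, and $\partial$ respects the gradings. Then $p=q=0$, and equality holds.

Conversely, if equality holds then $p(a)=q(a)=0$ for small $a<0$. The vanishing of $p$ implies that $H^1(A_{<0})\to H^1(A_0)$ is injective, so $H^0(A_0)\to H^0(A_0/A_{<0})$ is surjective. As $P_s$ fixes $s$ modulo $\lieu_s$, the element $s$ defines a section of $A_0/A_{<0}$. Lift it to $u\in H^0(A_0)$. Viewed as an equivariant function on $E_s$, the section $u$ takes values in $s+\lieu_s$. Since $\varphi$ lies in $V_0$, it follows that $\partial u\in N^1_{<0}$. By the vanishing of $q$, we can subtract a section of $A_{<0}$ from $u$ to arrange that $[u,\varphi]=0$. Now $s+\lieu_s$ is the adjoint orbit of $s$ under $P_s$, with stabilizer $L_s$. So $\{e\in E_s: u(e)=s\}$ is a holomorphic reduction to $L_s$, and on it $[s,\varphi]=0$. Thus $\xi$ splits.
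\end{proof}

By Proposition \ref{criterion}, the obstructions are exactly the compatible filtrations with $\deg\xi\leq0$ and $\Phi(\xi)<0$. Both functions are homogeneous under $s\mapsto ts$ for $t>0$. So the set
$$
\Delta=\{\xi\text{ compatible}\;:\;\deg\xi\leq 0,\ \Phi(\xi)\leq-1\}
$$
consists of obstructions, and it is non-empty if $(E,\varphi)$ is not polystable.

\begin{remark}
Let $G=\mathrm{SU}(2)$ and let $X$ have genus $g\geq2$. Consider an extension of $L^{-1}$ by $L$, where $\deg L=0$ and $L^2$ is non-trivial, and filter it with weights $-1$ on $L$ and $1$ on $L^{-1}$. Then $\deg\xi=0$. If the extension does not split, $N^0=N^1=0$ and the graded pieces of $N^2$ in degrees $-2,0,2$ have dimensions $g-1$, $g$, $g-2$. So $\Phi(\xi)=-2$. If it splits, the last dimension becomes $g-1$ and $\Phi(\xi)=0$.
\end{remark}

\section{The canonical filtration}

Fix a maximal torus $T\subset H$ and put $\liea=i\liet$. Let $W=\bigoplus_\lambda W_\lambda$ be the weight decomposition, with $\lambda\in\liea^*$, and let $k$ be the function field of $X$.

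\subsection{Frames}

We use three standard facts.
\begin{itemize}
\item Holomorphic principal bundles on $X$ with linear algebraic structure group are algebraic, as are their reductions to parabolic subgroups \cite[\S6]{serre}.
\item If the structure group is connected, such a bundle has a rational section. This is \cite[Theorem 1.9]{steinberg} combined with Tsen's theorem.
\item If $Q\supset T^\C$ is a Borel subgroup, every element of $H^\C(k)$ has the form $bnb'$, with $b,b'\in Q(k)$ and $n$ in the normalizer of $T$ in $H$. This is the Bruhat decomposition \cite[Theorem 21.15]{borel}.
\end{itemize}

A {\bf frame} is a rational section $e$ of $E$. For $s\in\liea$ it gives a rational section of $E/P_s$, which extends over $X$ because $H^\C/P_s$ is projective. We denote the resulting filtration by $[e,s]$.

\begin{proposition}\label{frames}
Any two filtrations can be written as $[e,s]$ and $[e,s']$ for a single frame $e$.
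\end{proposition}

\begin{proof}
Represent them as $(E_s,s)$ and $(E'_{s'},s')$, with $s$ and $s'$ in the same closed Weyl chamber of $\liea$. Then $P_s\cap P_{s'}$ contains a Borel subgroup $Q\supset T^\C$. Choose rational sections $e$ of $E_s$ and $e'$ of $E'_{s'}$, and write $e'=ebnb'$ by the Bruhat decomposition. Then $eb$ is a rational section of $E_s$, and $ebn=e'b'^{-1}$ is one of $E'_{s'}$. So the two filtrations are $[eb,s]$ and $[eb,\Ad(n)s']$.
\end{proof}

\subsection{Convexity}

For a frame $e$, let $\Delta_e=\{s\in\liea:[e,s]\in\Delta\}$.

\begin{proposition}\label{convex}
(1) The set $\Delta_e$ is closed and convex.

(2) Every sequence of frames has a subsequence $(e_n)$ such that $\Delta_{e_1}\supset\Delta_{e_2}\supset\cdots$.
\end{proposition}

\begin{proof}
The frame $e$ and a rational trivialization of $M$ identify the rational sections of $E(W)\otimes M$ with $W\otimes_\C k=\bigoplus_\lambda W_\lambda\otimes_\C k$. We examine in turn the three ingredients of $\Delta$.

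\emph{Compatibility.} Let $S_e$ be the set of weights in which $\varphi$ has a non-zero component. Then $[e,s]$ is compatible if and only if $\lambda(s)\leq0$ for all $\lambda\in S_e$.

\emph{Weights.} Let $N\subset H^0(E(W)\otimes M)$ have dimension $r$. The complex vector space $\bigwedge^r_\C(W\otimes_\C k)$ is graded by the sums of $r$ weights. Let $S_e(N)$ be the set of those sums in which a generator of $\bigwedge^rN$ has a non-zero component. Given $s$, form a basis of $N$ by lifting bases of the spaces $N_a/N_{<a}$. The components of highest $s$-eigenvalue of these vectors are linearly independent over $\C$. Their exterior product is therefore the component of highest $s$-eigenvalue of a generator of $\bigwedge^rN$. Hence
\begin{equation}\label{max}
w_{[e,s]}(N)=\max_{\lambda\in S_e(N)}\lambda(s).
\end{equation}

\emph{Degrees.} For a set $J$ of weights of $W$, let $E(W)^{e,J}\subset E(W)$ be the subbundle with generic fibre $\bigoplus_{\lambda\in J}W_\lambda\otimes_\C k$. For the filtration $[e,s]$ we have
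\begin{equation}\label{coordinate}
E(W)_a=E(W)^{e,J},\qquad J=\{\lambda:\lambda(s)\leq a\}.
\end{equation}
There are finitely many $J$, so we may choose $M$ with $H^1(E(W)^{e,J}\otimes M)=0$ for all of them. Comparing \eqref{parts} with \eqref{euler} then gives
$$
d_{[e,s]}(W)=w_{[e,s]}\bigl(H^0(E(W)\otimes M)\bigr)\quad\text{for all } s\in\liea.
$$

By \eqref{degree}, \eqref{Phi} and \eqref{max}, both $\deg[e,s]$ and $\Phi([e,s])$ are thus sums of maxima of finitely many linear forms in $s$. This proves (1).

For (2), the sets $S_e$ and $S_e(N^j)$ have only finitely many possible values, so we may assume that they are constant along the sequence. The degrees of the subbundles of $E(W)$ are integers and are bounded above. Passing to a further subsequence, we may assume that $\deg E(W)^{e_n,J}$ is non-increasing in $n$, for both choices of $W$ and all $J$. Now fix $s$. The compatibility of $[e_n,s]$ and the weights $w_{[e_n,s]}(N^j)$ do not depend on $n$. By \eqref{parts} and \eqref{coordinate}, $d_{[e_n,s]}(W)$ is non-decreasing in $n$. Hence $\Delta_{e_{n+1}}\subset\Delta_{e_n}$.
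\end{proof}

\subsection{The shortest obstruction}

The formula $|s|^2=B(s,s)+B(\tau s,\tau s)$ defines a Euclidean norm on $i\lieh$, invariant under $H$ and $\tau$. We put $|\xi|=|s|$. Symmetries act on filtrations by
$$
\wg\,(E_s,s)=(\wg(E_s),\tau^\gamma s),
$$
which makes sense because $\tau$ preserves $H$ and $\tau(P_s)=P_{\tau s}$.

\begin{theorem}\label{canonical}
Suppose that $\delta=0$ and that $(E,\varphi)$ is not polystable. Then $\Delta$ has a unique element of least norm. This element is an obstruction, and it is fixed by every symmetry of $(E,\varphi)$.
\end{theorem}

\begin{proof}
We know that $\Delta$ is a non-empty set of obstructions. Choose $[e_n,s_n]\in\Delta$ with $|s_n|$ tending to the infimum of the norm on $\Delta$. By Proposition \ref{convex} we may assume that all the $s_n$ lie in the closed set $\Delta_{e_1}$. For any limit point $s$, the filtration $[e_1,s]$ attains the infimum.

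By Proposition \ref{frames}, two minimizers can be written as $[e,s]$ and $[e,s']$. As $\Delta_e$ is convex, it contains $(s+s')/2$, and this has smaller norm unless $s=s'$. So the minimizer is unique.

A symmetry $\wg$ carries the subbundles $E(W)_a$ defined by $\xi$ to those defined by $\wg\xi$. It preserves their degrees, also in the antiholomorphic case, since it preserves the orders of zeros and poles of rational sections. It fixes $\varphi$, so it commutes with $\partial$ and acts linearly or antilinearly on each $N^j$. Hence it preserves compatibility, $\deg$, $\Phi$ and the norm, and so it fixes the minimizer.
\end{proof}

\section{Fixed points in the moduli space}\label{fixed}

We return to an arbitrary $G$-Higgs bundle, and first show that the forgetful map is well defined.

\begin{proposition}\label{forgetful}
If a $(\Gamma,\tau,c)$-equivariant $G$-Higgs bundle is equivariantly polystable, then its underlying $G$-Higgs bundle is polystable.
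\end{proposition}

\begin{proof}
By Section \ref{normalization} we have $\delta=0$. If $(E,\varphi)$ were not polystable, Theorem \ref{canonical} would give an obstruction $\xi=(E_s,s)$ fixed by every $\wg$. The subgroup bundle $\Ad(E_s)$ depends only on $\xi$, so this obstruction would be invariant, contrary to the hypothesis.
\end{proof}

We can now prove the theorem of Garc\'ia-Prada and Wilkin.

\begin{theorem}\label{main}
Let $Z'\subset Z$ be a $\tau$-invariant subgroup, let $c\in Z^2_\tau(\Gamma,Z')$, and let $\sigma$ be any isotropy data.

(1) Let $f:\Gamma\to Z'\cap\ker\iota$ be a map with $f(1)=1$, and put
$$
c'(\gamma,\gamma')=f(\gamma\gamma')\,f(\gamma)^{-1}\,\tau^\gamma(f(\gamma'))^{-1}\,c(\gamma,\gamma'),\qquad \sigma'_x=f\sigma_x.
$$
Then
$$
\wM(X,G,\Gamma,\tau,c,\sigma)=\wM(X,G,\Gamma,\tau,c',\sigma').
$$
In particular, if $Z'\subset\ker\iota$, this applies to any two cohomologous cocycles.

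(2) One has $\wM(X,G,\Gamma,\tau,c,\sigma)\subset\cM(X,G)^\Gamma$.

(3) For $Z'=Z\cap\ker\iota$ one has
$$
\cM_*(X,G)^\Gamma\subset\bigcup_{[c]\in H^2_\tau(\Gamma,Z')}\ \bigcup_\sigma\ \wM(X,G,\Gamma,\tau,c,\sigma).
$$
\end{theorem}

\begin{proof}
(1) Replace each $\wg$ by $f(\gamma)\wg$. This is again a symmetry, because $f(\gamma)\in Z\cap\ker\iota$. The new symmetries satisfy \eqref{twisted} with cocycle $c'$, and have isotropy data $\sigma'$. They induce the same maps on $\Ad(E)$ as the old ones, so equivariant polystability is unaffected. Using $f^{-1}$ reverses the construction.

(2) The underlying Higgs bundle is polystable by Proposition \ref{forgetful}. It has a symmetry covering each $\gamma$, so it is a fixed point.

(3) Given a point of $\cM_*(X,G)^\Gamma$, choose a symmetry $\wg$ covering each $\gamma$, with $\widetilde1=\Id$. The map $\widetilde{\gamma\gamma'}\,(\wg\,\wg')^{-1}$ is a holomorphic automorphism of $(E,\varphi)$. By simplicity it is multiplication by an element $c(\gamma,\gamma')\in Z'$. Thus \eqref{twisted} holds, and associativity of composition shows that $c$ is a cocycle. By stability, every compatible filtration has positive degree unless $s\in i\liez'$, in which case it has degree zero and is split by $E$ itself. So the structure is equivariantly polystable. By (1), we may replace $c$ by any chosen representative of its class.
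\end{proof}

\begin{remark}\label{coboundaries}
In \cite[Theorem 4.5(1)]{GW} the condition that $f$ take values in $\ker\iota$ is not stated. It is used in the proof there, where $f$ is said to give automorphisms of $(E,\varphi)$, and it is automatic in the situation of (3). It cannot be dropped.

Take $G=\mathrm{SL}(2,\R)$, so that $H^\C=\C^*$ acts on $\liem^\C=\C^2$ with weights $\pm2$, and take $Z'=\{\pm1,\pm i\}$. Let $\Gamma$ be generated by a holomorphic automorphism $\gamma$ of order three, acting freely on a surface of genus at least two. Let $c=1$, $f(\gamma)=i$ and $f(1)=f(\gamma^2)=1$. Then $c'(\gamma,\gamma^2)=-i$ acts on $\liem^\C$ as $-1$. So \eqref{twisted} forces $\varphi=0$ for every $(\Gamma,\tau,c')$-equivariant Higgs bundle. On the other hand, let $\omega\neq0$ be a holomorphic $1$-form pulled back from $X/\Gamma$. The trivial bundle with $\varphi=(\omega,\omega)$ is stable and $(\Gamma,\tau,c)$-equivariant.
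\end{remark}

\end{document}
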